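\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\free}{Free}
\newcommand{\F}{\mathcal{F}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\PP}{\ensuremath{\mathsf{P}}}
\newcommand{\VS}[1]{\ensuremath{#1}\textsc{-VS}}
\newcommand{\nm}[1]{\ensuremath{\mathsf{#1}}}

\title{Establishing Hereditary Graph Properties via Vertex Splitting\\ Captures All of NP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex split replaces a vertex by two nonadjacent vertices that together cover its neighborhood.
The problem \textsc{$\Pi$ Vertex Splitting} (\VS{\Pi}) asks whether at most $k$ splits turn a given graph into one with property~$\Pi$.
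Firbas and Sorge asked for a characterization of the hereditary properties for which this problem is tractable.
We show that, unless $\PP=\NP$, there is neither a dichotomy nor a decidable characterization, even for finitely many forbidden subgraphs.
First, every nontrivial problem in \NP{} is polynomial-time equivalent to \VS{\Pi} for some $\Pi$ characterized by finitely many forbidden subgraphs.
Second, as a consequence, if $\PP\neq\NP$ then some of these problems are \NP-intermediate, and it is undecidable which of them are in~\PP.
Finally, with forbidden induced subgraphs the equivalence can also be made to preserve the parameter.
Thus every parameterized complexity that occurs within \NP{} occurs for vertex splitting, including $\mathsf{W}[t]$-completeness for each~$t$.
\end{abstract}

\section{Introduction}

To \emph{split} a vertex $v$ is to replace it by two nonadjacent vertices whose neighborhoods have union~$N(v)$.
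The operation is useful when one object has to appear in several places.
A vertex may be drawn more than once to avoid crossings~\cite{Eppstein,Noellenburg}, or it may belong to several overlapping clusters~\cite{Cluster}.
Such applications ask for a target property to be reached with few splits.
For a graph property $\Pi$ this gives the problem \textsc{$\Pi$ Vertex Splitting} (\VS{\Pi}): given a graph $G$ and an integer $k\ge0$, can a graph in $\Pi$ be obtained from $G$ by at most $k$ splits?

For vertex deletion the corresponding problems are fully classified.
Lewis and Yannakakis~\cite{LY} proved \NP-hardness for every nontrivial hereditary property.
Cai~\cite{Cai} proved fixed-parameter tractability whenever there are finitely many forbidden induced subgraphs, and his theorem also covers adding and deleting edges.
Firbas and Sorge~\cite{FS} started the same program for vertex splitting and asked how the tractable properties can be characterized.
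They proved a dichotomy between \PP{} and \NP-complete for forbidden induced subgraphs on at most three vertices.
They also proved \NP-completeness for each biconnected forbidden graph, and showed that splitting into a triangle-free graph is \NP-hard already for $k=2$.
Since then, hardness has been shown for star forests~\cite{Gaikwad}, for claw-free graphs under disjoint splits~\cite{Claw}, for interval graphs~\cite{Interval}, and for cographs, $P_t$-free graphs with $t\geq 5$, chordal graphs and unit interval graphs~\cite{JRS}.
Fixed-parameter tractability is known for cluster graphs~\cite{Cluster} and, non-uniformly, for minor-closed properties~\cite{Noellenburg}.
All of this is consistent with a general dichotomy.
In this work we show that none exists unless $\PP=\NP$.

Our results are as follows.
First, for every nontrivial language $L\in\NP$ we construct a finite family $\F$ such that \VS{\free_\subseteq(\F)} and $L$ are polynomial-time many-one equivalent (Theorem~\ref{thm:main}).
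Here $\free_\subseteq(\F)$ is the class of graphs with no subgraph in $\F$.
The same statement for forbidden induced subgraphs is an immediate consequence.
Our properties contain all graphs of maximum degree one, so every input graph can be repaired.
The same family also works when splits must be disjoint, or when each vertex may be split only once.

Second, we draw the consequences for the classification program (Corollary~\ref{cor:classical}).
Some vertex splitting problem is equivalent to \textsc{Graph Isomorphism}.
If $\PP\ne\NP$, then some are neither in \PP{} nor \NP-complete, and no algorithm can tell from $\F$ whether the problem is in~\PP.

Finally, we turn to the parameter $k$.
For every nontrivial parameterized problem in \NP{} we construct a finite family of forbidden induced subgraphs whose splitting problem is equivalent to it, under polynomial-time reductions that increase the parameter by at most a constant (Theorem~\ref{thm:param}).
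So Cai's theorem fails for vertex splitting as completely as it can.
For example, there are $\mathsf{W}[t]$-complete cases for every $t$.

Our starting point is the theorem of Feder and Vardi~\cite{FV} that monotone monadic SNP with inequality captures \NP{} up to polynomial-time equivalence.
Kun and Ne\v{s}et\v{r}il~\cite{KN} recast it in terms of forbidden colored subgraphs.
In Section~\ref{sec:source} we follow their idea of coloring a computation tableau to prove the variant that we need.
From Firbas and Sorge~\cite{FS} we take two observations: splitting a dominating vertex colors the remaining vertices, and non-edges survive splitting.
The main work lies in the reduction \emph{from} \VS{\Pi}.
It must handle every graph and every budget, although any single forbidden subgraph can be destroyed cheaply and the optimal choice of such repairs is usually \NP-hard.
That this can be done is not a formality.
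Bodirsky and Guzm\'an-Pro~\cite{BG} showed that a related family of problems, in which tuples are added to a structure to satisfy a fixed first-order sentence, does \emph{not} capture \NP{} unless $\mathsf{E}=\mathsf{NE}$.

\subsection{Preliminaries}

\subparagraph{General Graph Notation}
Graphs are finite and simple.
We write $N(v)$ for the neighborhood of $v$, $\deg(v)$ for its degree, and $\overline G$ for the complement of~$G$.

\subparagraph{Vertex Splitting}
The \emph{descendants} of a vertex are the vertices that arise from it in a sequence of splits.
A vertex that is never split is its own only descendant.
The number of splits equals the total increase in the number of vertices.
We use two facts that follow directly from the definition (see~\cite{FS}).
\begin{itemize}
\item[(P1)] Two descendants of the same vertex, or of two nonadjacent vertices, are nonadjacent.
\item[(P2)] Two adjacent vertices have a pair of adjacent descendants.
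\end{itemize}
A split is \emph{disjoint} if the two new neighborhoods are disjoint.
The result of a sequence of disjoint splits is described by partitioning, for each vertex, its incident edges into possibly empty \emph{parts}, one for each descendant.
If $\Pi$ is closed under subgraphs, then disjoint splits suffice: in the final graph, keep only one descendant of each edge.

\subparagraph{Embeddings and Hereditary Graph Properties}
An \emph{embedding} is an injective map that sends edges to edges.
The classes $\free_\subseteq(\F)$ and $\free_\prec(\F)$ consist of the graphs that contain no member of $\F$ as a subgraph and as an induced subgraph, respectively.
We have $\free_\subseteq(\F)=\free_\prec(\F')$, where $\F'$ consists of all graphs obtained from members of $\F$ by adding zero or more edges.

\subparagraph{Logic}
A \emph{structure} is a finite set with unary relations (\emph{labels}) and binary relations (\emph{links}).
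A first-order formula is \emph{existential} if it is built from atoms and negated atoms using $\land$, $\lor$ and~$\exists$.
It is \emph{positive} if, in addition, the only negated atoms are inequalities $v\neq w$.
Positive formulas are preserved by injective homomorphisms.
A graph that satisfies an existential sentence with $r$ quantifiers has an induced subgraph on at most $r$ vertices that satisfies it.
Hence the graphs that falsify an existential sentence form a class $\free_\prec(\F)$, and those that falsify a positive sentence form a class $\free_\subseteq(\F)$.
In both cases $\F$ is finite and computable from the sentence.

\subparagraph{Miscellaneous}
Two problems are \emph{equivalent} if each has a polynomial-time many-one reduction to the other.
A problem is \emph{nontrivial} if it has both yes- and no-instances.
When a reduction to a nontrivial problem decides its input, it outputs a fixed yes- or no-instance.

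\section{Colorings with Forbidden Patterns}\label{sec:source}

We first introduce the source problem of our reductions and show that it captures \NP{} (Section~\ref{sec:tableau}).
We then translate its instances into graphs with marked vertices (Section~\ref{sec:marked}).

\subsection{A Special Flavor of 2-Coloring}\label{sec:tableau}

\begin{definition}
Let $\tau$ be a finite signature of labels and links, and let $\psi$ be a positive sentence over $\tau$ and two further binary symbols \nm{same} and \nm{diff}.
A coloring $\chi\colon S\to\{0,1\}$ of a $\tau$-structure $S$ is \emph{proper} if $\psi$ is false when $\nm{same}(v,w)$ is read as $\chi(v)=\chi(w)$ and $\nm{diff}(v,w)$ as $\chi(v)\ne\chi(w)$.
\end{definition}

Since $\psi$ is positive, proper colorings pull back along injective homomorphisms.

\begin{lemma}\label{lem:source}
Let $L\subseteq\Sigma^*$ be in \NP.
From a nondeterministic machine for $L$ and a polynomial bound on its running time, one can compute a signature $\tau$ whose labels include $\Sigma$, a positive sentence $\psi$ that is false in the empty structure, and an integer $\Delta$ such that the following hold.
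\begin{itemize}
\item[(a)] Given $x\in\Sigma^*$ and $m$ in unary, one can construct in polynomial time a structure $S_{x,m}$ that has a proper coloring if and only if $x\in L$.
It has no loops, and each element occurs in at most $\Delta$ links.
Each letter of $\Sigma$ labels as many elements as it has occurrences in~$x$.
There are $m$ disjoint substructures none of which has a proper constant coloring.
\item[(b)] Given any $\tau$-structure $S$, one can in polynomial time either decide whether $S$ has a proper coloring, or compute a word $x$ such that $S$ has a proper coloring if and only if $x\in L$.
In the second case, each letter occurs in $x$ at most as often as it labels an element of~$S$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{The machine.}
Let $\triangleleft,\#,\triangleright$ be new letters.
An \emph{initial tape for $x$} is the two-way infinite tape $\cdots\triangleleft\triangleleft\,\#\,x\,\triangleright\triangleright\cdots$ in which every square also carries an arbitrary bit.
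The head starts on~$\#$.
There are a deterministic one-tape machine $N$ and a polynomially bounded, polynomial-time computable function $T$ with $T(x)>|x|$ that have the following properties.
\begin{itemize}
\item On every initial tape for $x$, the machine halts after exactly $T(x)$ steps.
\item If it rejects, it writes a special symbol $\dagger$ on the starting square in its last step. It never writes $\dagger$ otherwise.
\item It accepts some initial tape for $x$ if and only if $x\in L$.
\end{itemize}
This is the usual oblivious simulation of a verifier (see, e.g.,~\cite{AB}).
Ignoring the bits, $N$ marks off enough space and sets up a step counter.
It then simulates the verifier for a fixed number of steps, with one full sweep per step, using the bits as the certificate.
After halting, the configuration stays constant.

Let $\Gamma_0$ be the set of contents of a square, that is, a tape symbol together with the state if the head is there.
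A content is \emph{rejecting} if its symbol is~$\dagger$.
Let $\delta\colon\Gamma_0^3\to\Gamma_0$ give the next content of a square from the present contents of the square and its two neighbors.
Put $\Gamma=\Gamma_0\cup\Gamma_0^2\cup\{\bot\}$.
Define $f\colon\Gamma^2\to\Gamma$ by
\[
f(\gamma_1,\gamma_2)=(\gamma_1,\gamma_2)\quad\text{and}\quad f\bigl((\gamma_1,\gamma_2),(\gamma_3,\gamma_4)\bigr)=\delta(\gamma_1,\gamma_2,\gamma_4)\qquad\text{for }\gamma_i\in\Gamma_0,
\]
and let $f$ be $\bot$ on all other arguments.
Extend it to nonempty words by $f^*(\gamma)=\gamma$ and
\[
f^*(\gamma_1\cdots\gamma_n)=f\bigl(f^*(\gamma_1\cdots\gamma_{n-1}),f^*(\gamma_2\cdots\gamma_n)\bigr).
\]
By induction, on a window of $2t+1$ squares of an initial tape, $f^*$ gives the content of the middle square after $t$ steps.
On a window of even length it gives a pair.
Fix $s$ and a surjection $\{0,1\}^s\to\Gamma$ that sends the zero vector to~$\bot$.

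\smallskip
\textit{The sentence.}
The labels are the letters of $\Sigma\cup\{\triangleleft,\#,\triangleright\}$ and \nm{inner}.
The links are \nm{next}, \nm{left}, \nm{right} and $\nm{bit}_1,\dots,\nm{bit}_s$.
We impose three conditions that do not involve the coloring.
\begin{itemize}
\item[(S1)] No element has two labels, and at most one element has label $\#$.
\item[(S2)] Every link relation is a partial function, and \nm{next} is injective.
\item[(S3)] The elements $\nm{bit}_i(c)$ have no label and are distinct for distinct pairs $(i,c)$.
\end{itemize}
A \emph{cell} is a labeled element $c$ for which all $\nm{bit}_i(c)$ exist.
It is an \emph{inner cell} if its label is \nm{inner}, and an \emph{input cell} otherwise.
Under a coloring $\chi$, its \emph{value} is the element of $\Gamma$ encoded by the vector $(\chi(c)\oplus\chi(\nm{bit}_i(c)))_{i\le s}$.
By (S3), the values of the cells can be chosen independently.

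For cells $a,b$ we write $a\Rightarrow b$ in two situations.
The first is that both are input cells, $\nm{next}(a)=b$, and their letters can be consecutive on an initial tape.
The second is that both are inner cells and $\nm{right}(a)=\nm{left}(b)$.
An inner cell $c$ has \emph{parents} $a,b$ if $\nm{left}(c)=a$, $\nm{right}(c)=b$ and $a\Rightarrow b$.
The remaining conditions are these.
\begin{itemize}
\item[(D1)] The value of an input cell is one of the two initial contents for its letter. For $\#$, these contents include the head.
\item[(D2)] If $c$ has parents with values $\gamma$ and $\gamma'$, then $c$ has value $f(\gamma,\gamma')$.
\item[(D3)] No cell has a rejecting value.
\end{itemize}
A violation of any of the six conditions is expressed by a positive sentence.
For (D1)--(D3), take a disjunction over the finitely many offending bit vectors and describe each by \nm{same} and \nm{diff}.
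Let $\psi$ be the disjunction of these sentences.

\smallskip
\textit{Proof of (b).}
If (S1), (S2) or (S3) fails, there is no proper coloring, so assume that they hold.
Define the \emph{grounded} cells inductively: input cells are grounded, and so is every inner cell that has two grounded parents.

Each grounded cell has a \emph{base}, which is a $\Rightarrow$-walk of input cells.
The base of an input cell is the cell itself.
The base of a cell with parents $a,b$ is the walk that gives the base of $a$ when its last term is removed, and the base of $b$ when its first term is removed.
This walk exists by induction.
If $a$ and $b$ are input cells, it is $(a,b)$.
Otherwise the bases of $a$ and $b$ overlap in the base of $\nm{right}(a)=\nm{left}(b)$.
The grounded cells and their bases are computable in polynomial time.

Under (D1) and (D2), the value of a grounded cell is $f^*$ applied to the values along its base.
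Conversely, any choice of bits for the input cells extends to values that satisfy (D1) and (D2).
Give the grounded cells the values just described, and give all other cells the value~$\bot$.
This is consistent, because a cell that has parents but is not grounded has a parent that is not grounded.
So a proper coloring exists if and only if some choice of bits makes no grounded cell rejecting.

The values along any base form a window of some initial tape.
Hence a grounded cell can be rejecting only if its base has odd length and its middle term has label~$\#$.
If no input cell has this label, a proper coloring exists.
Otherwise there is exactly one such cell.
No closed $\Rightarrow$-walk passes through it, because of the order of the letters.
By (S2), all $\Rightarrow$-walks through it therefore lie on one path.
Let $x$ be the word formed by the letters from $\Sigma$ on this path.

A grounded cell whose base is centered at $\#$ and has length $2t+1$ is rejecting precisely if $t\ge T(x)$ and $N$ rejects with the chosen bits.
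If there is no such cell with $t\ge T(x)$, a proper coloring exists.
If there is one, a proper coloring exists if and only if $x\in L$.
The letters of $x$ come from distinct elements, which proves~(b).

\smallskip
\textit{Proof of (a).}
Let $t=\max\{T(x),m\}$.
Take a \nm{next}-path of input cells that spells $\triangleleft^{t}\,\#\,x\,\triangleright^{t-|x|}$.
For every subpath with at least two cells, add an inner cell.
Its \nm{left} and \nm{right} links point to the cells for that subpath without its last term and without its first term, respectively.
Give every cell $s$ new elements as its bits.
The result $S_{x,m}$ satisfies (S1)--(S3), and each element occurs in at most $\Delta=s+4$ links.
The cell for the whole path is grounded, so by the proof of (b) there is a proper coloring if and only if $x\in L$.
Finally, there are at least $m$ input cells.
Each forms, together with its bits, a substructure on which a constant coloring gives the value $\bot$ and so violates~(D1).
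\end{proof}

\subsection{Marked Graphs}\label{sec:marked}

A \emph{marked graph} is a graph in which each vertex bears a subset of a fixed finite set of \emph{marks}.
We use the mark \nm{node}, one mark for each label of $\tau$, and two marks $R^-,R^+$ for each link symbol~$R$.
Vertices marked \nm{node} are called \emph{nodes}.

\begin{definition}
The structure $S(Z)$ of a marked graph $Z$ has the nodes as its elements.
A node has the labels with which it is marked.
Nodes $v,w$ satisfy $R(v,w)$ if there is a path $v,p,q,w$ in which $p$ is marked $R^-$ and $q$ is marked~$R^+$.
\end{definition}

Conversely, let $S$ be a structure without loops.
Build a marked graph $Z_S$ from one node for each element, marked with its labels, and one new path $v,p,q,w$ as above for each link.
Then $S(Z_S)=S$.
The graph $Z_S$ is triangle-free, and its nodes are pairwise nonadjacent.

\section{Properties Characterized by Finitely Many Forbidden Subgraphs}\label{sec:subgraphs}

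We now prove our first main result.
The property defined in Section~\ref{sec:construction} has bounded degree, except for at most four \emph{hubs}.
This makes the optimal number of splits easy to compute up to an additive constant.
In Section~\ref{sec:hub} we show that splitting one hub into two amounts to choosing a coloring.
In Section~\ref{sec:others} we show that all other ways of spending the budget can be searched in polynomial time.
Section~\ref{sec:equivalence} combines the two.
Throughout, fix a nontrivial language $L\in\NP$, and take $\tau$, $\psi$ and $\Delta$ from Lemma~\ref{lem:source}.

\subsection{The Central Construction}\label{sec:construction}

We first express marks by subgraphs.
Identify the marks with distinct integers that are at least~$4$.
Regard an ordinary graph $Y$ as a marked graph in which $v$ bears the mark $j$ if $Y[N(v)]$ contains a cycle of length~$j$.
This defines $S(Y)$.
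Its elements, labels and links are given by positive formulas.

For a structure $S$ without loops, obtain $Y_S$ from $Z_S$ as follows.
For each vertex $v$ and each mark $j$ of $v$, add a new cycle of length $j$ and join it completely to~$v$.
The neighborhood of a new vertex induces a path.
As $Z_S$ is triangle-free, the neighborhood of an old vertex induces its new cycles and some isolated vertices.
Hence all vertices bear exactly the intended marks, and $S(Y_S)=S$.
The graphs $Y_S$ for the structures in Lemma~\ref{lem:source}(a) have maximum degree at most some $\Delta'$ that is computable from $\tau$ and~$\Delta$.
Put $d=\Delta'+3$.

\begin{definition}\label{def:pi}
A vertex of a graph $G$ is a \emph{hub} if its degree exceeds~$d$.
It is \emph{active} if it is adjacent to at least three hubs.
Let $Y(G)$ be the subgraph induced by the active vertices.
For active vertices $v,w$, let $\nm{same}(v,w)$ hold if $N(v)\cap N(w)$ contains at least three hubs, and let $\nm{diff}(v,w)$ hold if $N(v)\cup N(w)$ contains at least four hubs.
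The graph $G$ belongs to $\Pi$ if
\begin{itemize}
\item[(H1)] it has at most four hubs, and
\item[(H2)] no two hubs are adjacent, or $\psi$ is false in $S(Y(G))$ with these relations \nm{same} and \nm{diff}.
\end{itemize}
\end{definition}

Being a hub, being active, \nm{same} and \nm{diff} are all expressed by positive formulas.
So non-membership in $\Pi$ is expressed by a positive sentence, and $\Pi=\free_\subseteq(\F)$ for a finite, computable family~$\F$.
A graph with at most two hubs has no active vertex and lies in~$\Pi$.

Since $\Pi$ is closed under subgraphs, we only consider disjoint splits in this section.
A \emph{solution} for $G$ is a graph in $\Pi$ obtained from $G$ by such splits, and its \emph{cost} is their number.
For $v\in V(G)$ and $A\subseteq V(G)$ put
\[
n(v)=\max\{1,\lceil \deg(v)/d\rceil\},\qquad \beta(A)=\sum_{v\notin A}\bigl(n(v)-1\bigr).
\]
A vertex without a hub among its descendants has at least $n(v)$ descendants.
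Thus, if all hubs of a solution descend from $A$, at least $\beta(A)$ splits are spent outside~$A$.

Suppose $|A|\le4$ and $v\notin A$.
Then $v$ has at most four edges to~$A$.
We can therefore partition its edges into $\max\{2,n(v)\}$ parts, each with at most $d$ edges, of which at most two lead to~$A$.
Fix one such partition, and call its use \emph{neutralizing}~$v$.
If all hubs descend from $A$, then the descendants of a neutralized vertex are neither hubs nor active.
For a vertex of degree greater than $d$, neutralizing costs no more than the splits that are needed anyway.
This is why the many ways of splitting such vertices cause no hardness.

\subsection{Splitting a Hub}\label{sec:hub}

For a triangle $A$ of $G$, let $Y_A$ be the subgraph induced by those common neighbors of the three vertices of $A$ that have degree at most~$d$.

\begin{lemma}\label{lem:hub}
Let $A$ be a triangle of $G$.
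\begin{itemize}
\item[(a)] If $S(Y_A)$ has a proper coloring, then $G$ has a solution of cost $\beta(A)+1$.
\item[(b)] If $G$ has a solution of cost at most $\beta(A)+1$ with four hubs, all descending from $A$, then $S(Y_A)$ has a proper coloring.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $A=\{u,a,a'\}$, and extend the proper coloring arbitrarily to a coloring $\chi$ of $N(u)$.
Split $u$ into $u_0$ and $u_1$, giving the edge $uv$ to $u_{\chi(v)}$.
Neutralize all vertices of degree greater than $d$ outside~$A$.
The resulting graph $G'$ has cost $\beta(A)+1$, and its hubs are among $u_0,u_1,a,a'$.

Each of these four vertices is adjacent to at most two of the others.
Hence every active vertex of $G'$ lies in $Y_A$.
Moreover, $\nm{same}(v,w)$ implies $\chi(v)=\chi(w)$, and $\nm{diff}(v,w)$ implies $\chi(v)\ne\chi(w)$.
If $\psi$ were true in $S(Y(G'))$, then by positivity it would be true in $S(Y_A)$ under~$\chi$.
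So $G'\in\Pi$.

(b) Let $G'$ be the solution.
At least $\beta(A)$ splits are spent outside $A$, and at least one is spent in~$A$.
So exactly one vertex $u\in A$ is split, into two hubs $u_0$ and $u_1$.
The other two vertices of $A$ are adjacent hubs, and no vertex of $Y_A$ is split.

Every vertex $v$ of $Y_A$ is therefore active.
It is adjacent to exactly one $u_i$, and we set $\chi(v)=i$.
On $Y_A$, the relations \nm{same} and \nm{diff} of $G'$ are exactly those of~$\chi$.
By (H2), $\psi$ is false in $S(Y(G'))$.
By positivity, $\chi$ is a proper coloring of $S(Y_A)$.
\end{proof}

\subsection{All Other Solutions}\label{sec:others}

\begin{lemma}\label{lem:algorithm}
Given an instance $(G,k)$ of \VS{\Pi}, one can in polynomial time either decide it, or find a triangle $A$ such that $(G,k)$ is a yes-instance if and only if $S(Y_A)$ has a proper coloring.
\end{lemma}

\begin{proof}
The algorithm has three steps.
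Each is reached only if the earlier ones did not accept.

\smallskip
\textit{Step 1: Large budgets.}
Accept if there is a set $A\subseteq V(G)$ such that
\[
|A|\le2\ \text{ and }\ k\ge\beta(A),\qquad\text{or}\qquad |A|\in\{3,4\}\ \text{ and }\ k\ge\beta(A)+|A|-1.
\]
To see that this is correct, neutralize all vertices of degree greater than $d$ outside $A$, at cost $\beta(A)$.
If $|A|\le2$, the result is in~$\Pi$.
Otherwise, \emph{detach} all but one of the vertices of $A$.
Detaching $a$ means splitting it once, so that one descendant receives exactly its edges to the rest of~$A$.
That descendant has degree at most $3\le d$.
Afterwards there are at most four hubs and no two are adjacent, so the result is in~$\Pi$.

Suppose from now on that Step~1 does not accept.
Consider any solution $G'$ of cost at most $k$, and let $A$ be the set of vertices of $G$ that have a hub among their descendants.
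Then $|A|\le4$ and $\beta(A)\le k$.
As Step~1 did not accept,
\begin{equation}\label{eq:budget}
|A|\in\{3,4\}\qquad\text{and}\qquad k\le\beta(A)+|A|-2.
\end{equation}
Call $G'$ \emph{simple} if no vertex of $G$ has two hubs among its descendants.

\smallskip
\textit{Step 2: Simple solutions.}
Suppose that $G'$ is simple.
Obtain $G^*$ from $G'$ by neutralizing every vertex outside $A$ that is split in $G'$, in place of the partition that $G'$ uses for it.
This does not increase the cost, and it does not change the set of hubs.
Let $W$ consist of the descendants of $A$ and the unsplit vertices.
Then $G^*[W]=G'[W]$, and $W$ contains all hubs and all active vertices of~$G^*$.
A violation of (H2) in $G^*$ would thus be one in $G'$, so $G^*\in\Pi$.

By~\eqref{eq:budget}, the cost of $G'$ is at most $\beta(A)+2$.
So the vertices of $A$ have at most two non-hub descendants in total, each with at most $d$ edges.
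Also, at most two vertices of degree at most $d$ outside $A$ are split.
The graph $G^*$ is determined by $A$, the edges of these descendants, and these at most two vertices.
There are $|V(G)|^{O(d)}$ possibilities.
We try all of them, and accept if one gives a graph in $\Pi$ at cost at most~$k$.
This finds a solution whenever a simple one exists.

\smallskip
\textit{Step 3: The remaining case.}
Now no simple solution has cost at most~$k$.
Suppose that $G'$ and $A$ as above exist.
Some vertex of $A$ has two hubs among its descendants.
Hence $|A|=3$, the graph $G'$ has four hubs, and its cost is at least $\beta(A)+1$.
By~\eqref{eq:budget}, $k=\beta(A)+1$.

We claim that $A$ is the set of vertices of degree greater than $2d$, that is, of those with $n(v)\ge3$.
If some $a\in A$ had $n(a)\le2$, then $\beta(A\setminus\{a\})\le k$.
If some $v\notin A$ had $n(v)\ge3$, then $\beta(A\cup\{v\})+3\le k$.
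In either case Step~1 would have accepted.

Moreover, $A$ is a triangle.
If two of its vertices were nonadjacent, we could proceed as in Step~1 but detach only the third.
That would give a simple solution of cost $\beta(A)+1=k$.

The algorithm therefore lets $A$ be the set of vertices of degree greater than~$2d$.
It rejects unless $A$ is a triangle and $k=\beta(A)+1$, and otherwise it outputs~$A$.
In the latter case, Lemma~\ref{lem:hub} shows that $(G,k)$ is a yes-instance if and only if $S(Y_A)$ has a proper coloring.
\end{proof}

\subsection{Equivalence and Consequences}\label{sec:equivalence}

\begin{theorem}\label{thm:main}
For every nontrivial language $L\in\NP$ there is a finite family $\F$ of graphs such that \VS{\free_\subseteq(\F)} is equivalent to~$L$.
The reduction from $L$ produces instances with $k=1$.
The family is computable from a nondeterministic machine for $L$ and a polynomial bound on its running time.
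\end{theorem}

\begin{proof}
Let $\Pi=\free_\subseteq(\F)$ be as in Definition~\ref{def:pi}.
Lemma~\ref{lem:algorithm} followed by Lemma~\ref{lem:source}(b) reduces \VS{\Pi} to~$L$.

For the other reduction, map a word $x$ to $(G,1)$.
Here $G$ is obtained from $Y=Y_S$, where $S=S_{x,2d}$, by adding a triangle $A$ and joining it completely to~$Y$.
The vertices of $A$ have degree greater than $2d$, and all others have degree at most~$d$.
So $\beta(A)=0$ and $Y_A=Y$.
We show that $x\in L$ if and only if $(G,1)$ is a yes-instance.

$(\Rightarrow)$: By Lemma~\ref{lem:source}(a), the structure $S(Y)=S$ has a proper coloring. Apply Lemma~\ref{lem:hub}(a).

$(\Leftarrow)$: Let $G'$ be a solution of cost at most one.
Its hubs descend from~$A$.
If there are four of them, then $x\in L$ by Lemmas~\ref{lem:hub}(b) and~\ref{lem:source}(a).

Suppose instead that there are fewer.
Each vertex of $A$ has degree greater than $2d$, so it has a hub among its descendants.
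Thus $G'$ has exactly three hubs.
At least two of them are unsplit and hence adjacent.
The split, if there is one, either splits a vertex of $Y$ or moves at most $d$ edges from a vertex of $A$ to a non-hub.
So all but at most $d$ vertices of $Y$ are unsplit and adjacent to all three hubs.

The $2d$ disjoint substructures from Lemma~\ref{lem:source}(a) correspond to vertex-disjoint subgraphs of~$Y$.
One of these subgraphs therefore consists only of such vertices.
All its vertices are active, and \nm{same} holds for every pair of them.
As a constant coloring of this substructure is not proper, $\psi$ is true in $S(Y(G'))$.
This contradicts~(H2).
\end{proof}

The proof applies verbatim when only disjoint splits are allowed.
The same family also works for \emph{shallow} splitting, in which every vertex has at most two descendants.
There, each vertex of degree greater than $2d$ must have a hub among its descendants.
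In Lemma~\ref{lem:algorithm} we then consider only sets $A$ that contain all these vertices, and only shallow candidates in Step~2.
All solutions constructed in that proof are then shallow.

\begin{corollary}\label{cor:classical}
The following hold for the problems \VS{\free_\subseteq(\F)} with $\F$ finite, and hence also for the problems \VS{\free_\prec(\F)} with $\F$ finite.
\begin{itemize}
\item[(a)] One of them is equivalent to \textsc{Graph Isomorphism}.
\item[(b)] If $\PP\ne\NP$, then one of them is in \NP{} but is neither in \PP{} nor \NP-complete.
\item[(c)] If $\PP\ne\NP$, then no algorithm decides from $\F$ whether the problem is in~\PP. The same holds for being \NP-complete, and for being fixed-parameter tractable with respect to~$k$.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem~\ref{thm:main}.
For (b), apply the theorem to a language in \NP{} that is neither in \PP{} nor \NP-complete, which exists by Ladner's theorem~\cite{Ladner}.

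For (c), let $D$ be a Turing machine.
Let $L_D$ consist of the empty word and all satisfiable formulas $\varphi$ such that $D$ halts on the empty input within $|\varphi|$ steps.
This language is nontrivial, and a nondeterministic polynomial-time machine for it is computable from~$D$.
Hence so is a family $\F_D$ as in Theorem~\ref{thm:main}.
If $D$ never halts, then $L_D$ is finite and the splitting problem is in~\PP.
If $D$ halts, then $L_D$ differs from \textsc{Sat} in finitely many words, and the splitting problem is \NP-complete already for $k=1$.
So if $\PP\neq\NP$, each of the three algorithms would solve the halting problem.
\end{proof}

\section{Parameterized Complexity}\label{sec:param}

In Theorem~\ref{thm:main}, all the difficulty lies in a single split.
To preserve a parameter $\kappa$ we need a different construction, in which an instance can be hard only if it requires more than $\kappa$ splits.
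It is not enough to add $\kappa$ easy splits, since an input may have these already carried out.
Instead we use $\kappa+1$ \emph{tokens}, each of which has to be split so as to display a complete proper coloring.
If any of them has already been split correctly, the input reveals the answer.
For background on parameterized complexity see~\cite{FG,Cygan}.

Fix a nontrivial parameterized problem $Q\subseteq\{0,1\}^*\times\mathbb N$ that is in \NP{} when the parameter is written in unary.
Apply Lemma~\ref{lem:source} to the language
\[
L=\{\bullet^{\kappa+1}x\mid (x,\kappa)\in Q\}\subseteq\{\bullet,0,1\}^*.
\]
We add the marks \nm{slot}, \nm{token} and \nm{idle} to those of Section~\ref{sec:marked}.
In this section, marks are given explicitly and are not read from cycles.
A token, that is, a vertex marked \nm{token}, is \emph{live} if it is not marked \nm{idle}.
For a marked graph $Z$, obtain $S^\bullet(Z)$ from $S(Z)$ by keeping the label $\bullet$ only on those nodes that are adjacent to a slot that is adjacent to a live token.
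The \emph{coloring of a token} $t$ gives a node the color $1$ if it is adjacent to $t$, and the color $0$ otherwise.

\begin{definition}
A marked graph $Z$ is \emph{valid} if the following hold.
\begin{itemize}
\item[(R1)] $Z$ contains no $K_4$, and its nodes are pairwise nonadjacent.
\item[(R2)] No node is a slot, and a token bears no marks other than \nm{token} and \nm{idle}. Each token is adjacent to at most one slot, and each slot to at most one node.
\item[(R3)] Every common neighbor of two adjacent tokens is a slot.
\item[(R4)] The coloring of every live token is a proper coloring of $S^\bullet(Z)$.
\end{itemize}
\end{definition}

Invalidity is expressed by an existential sentence.

We now remove the marks.
We work in the complement of the input graph, where by (P1) splitting cannot destroy edges.
Choose a graph $M$ that has no nontrivial automorphism, in which every vertex lies in a $K_5$, and which has an independent set with one vertex, called a \emph{terminal}, for each mark.
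Such a graph exists.
Almost all graphs have the first property~\cite{ER}, and a routine calculation shows that almost all have the other two.
Let $M*Z$ be the disjoint union of $M$ and $Z$, with each vertex of $Z$ joined to the terminals of its marks.

Let $\Pi$ be the class of graphs $G$ such that, for every embedding of $M$ in $\overline G$, we have $\overline G=M*Z$ with respect to this embedding, for a valid~$Z$.
Non-membership is expressed by an existential sentence.
So $\Pi=\free_\prec(\F)$ for a finite family~$\F$.

\begin{lemma}\label{lem:marker}
Let $G$ be a graph.
\begin{itemize}
\item[(a)] If $\overline G=M*Z$, then $G\in\Pi$ if and only if $Z$ is valid.
\item[(b)] Fix an embedding of $M$ in $\overline G$, and suppose that $G'\in\Pi$ is obtained from $G$ by splits.
Then no vertex of $M$ is split.
Moreover, with respect to this embedding, $\overline G=M*Z$ for some $Z$, and $\overline{G'}=M*Z'$ for some valid~$Z'$.
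\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $Z$ contains no $K_4$.
A clique of $M*Z$ that meets $Z$ has at most three vertices in $Z$ and at most one in~$M$.
So every $K_5$ lies in $M$, and every embedding of $M$ in $M*Z$ maps $M$ onto itself.
Such an embedding is an automorphism of $M$ and hence the identity.
This proves~(a).
It also shows that $M$ has at most one embedding in the complement of any graph in~$\Pi$.

For (b), note that by (P1) every choice of one descendant per vertex embeds $\overline G$ in $\overline{G'}$.
If a vertex of $M$ were split, we would obtain two embeddings of $M$ in $\overline{G'}$.
So none is split, and $\overline{G'}=M*Z'$ for a valid $Z'$ by the definition of~$\Pi$.
Since $\overline G$ embeds in $\overline{G'}$, the copy of $M$ in $\overline G$ is induced as well, and only its terminals have neighbors outside it.
\end{proof}

In the situation of part (b), the facts (P1) and (P2) give the following for $Z$ and~$Z'$.
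\begin{itemize}
\item[(C1)] Edges and marks pass to all descendants. Two descendants of the same vertex are adjacent.
\item[(C2)] If $v$ lacks a mark, then some descendant of $v$ lacks it. If $v$ is not adjacent to an unsplit vertex $t$, then some descendant of $v$ is not adjacent to~$t$.
\end{itemize}
Call a live token of $Z$ \emph{bad} if its coloring is not a proper coloring of $S^\bullet(Z)$.

\begin{lemma}\label{lem:tokens}
Let $\overline G=M*Z$, and let $B$ be the set of bad tokens of~$Z$.
If $Z$ violates (R1), (R2) or (R3), then $(G,k)$ is a no-instance of \VS{\Pi}.
If $Z$ satisfies them and $B\ne\varnothing$, then $(G,k)$ is a yes-instance if and only if
\begin{itemize}
\item[(i)] $|B|\le k$,
\item[(ii)] every neighbor of a token in $B$ is a slot, and
\item[(iii)] $S^\bullet(Z)$ has a proper coloring.
\end{itemize}
\end{lemma}

\begin{proof}
By (C1), a violation of (R1) or (R2) persists under splitting.
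So does a violation of (R3), since by (C2) some descendant of the common neighbor is still not a slot.
This proves the first statement.
Now assume (R1)--(R3) and $B\neq\varnothing$.

$(\Rightarrow)$: Let $Z'$ be the valid marked graph obtained by at most $k$ splits, and let $t\in B$.
Choose a descendant $h(v)$ of every vertex $v$ of $Z$, subject to two requirements.
If $v$ is a live token, then $h(v)$ is live.
If $t$ is unsplit and $v$ is a node not adjacent to $t$, then $h(v)$ is not adjacent to~$t$.
Both can be met by (C2), because no node is a token.

By (C1) and the first requirement, $h$ restricts to an injective homomorphism from $S^\bullet(Z)$ to $S^\bullet(Z')$.
By (R4) for $Z'$, the coloring of $h(t)$ is proper.
Its pullback is a proper coloring of $S^\bullet(Z)$, which gives~(iii).
If $t$ were unsplit, this pullback would be the coloring of $t$ in $Z$, but $t$ is bad.
So every token in $B$ is split, which gives~(i).

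Two descendants of $t$ are adjacent tokens.
If $t$ had a neighbor that is not a slot, then by (C1) and (C2) these two tokens would have a common neighbor that is not a slot.
This contradicts (R3) for $Z'$ and gives~(ii).

$(\Leftarrow)$: Let $\chi$ be a proper coloring of $S^\bullet(Z)$.
Replace each $t\in B$ by two adjacent tokens $t_1,t_2$ that inherit the neighbors of~$t$.
Join $t_1$ to all nodes of color $1$, and mark $t_2$ as \nm{idle}.
No new neighbor or mark is given to both, so in $G$ this is one vertex split for each $t\in B$.
By Lemma~\ref{lem:marker}(a), it remains to show that the result $Z'$ is valid.

By (ii) and (R2), each $t\in B$ had at most one neighbor, and any such neighbor is a slot.
The neighborhood of $t_1$ thus consists of $t_2$, at most one slot, and some pairwise nonadjacent nodes.
The token $t_2$ is adjacent only to $t_1$ and that slot.
So neither of them lies in a $K_4$, and (R1) holds.
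Condition (R2) clearly still holds.
For (R3), the only new adjacent pairs of tokens are the pairs $t_1t_2$, whose only possible common neighbor is the slot.
The other adjacent pairs of tokens keep their common neighbors.

Tokens take no part in the paths that define links, and the same slots as before are adjacent to live tokens.
Hence $S^\bullet(Z')=S^\bullet(Z)$.
Each $t_1$ has the coloring $\chi$, each $t_2$ is idle, and all other live tokens keep their proper colorings.
So (R4) holds.
\end{proof}

\begin{theorem}\label{thm:param}
Let $Q$ be a nontrivial parameterized problem in \NP, with the parameter written in unary.
There is a finite family $\F$ of graphs such that \VS{\free_\prec(\F)} is equivalent to~$Q$.
One reduction maps $(x,\kappa)$ to an instance with $k=\kappa+1$.
The other maps $(G,k)$ to an instance with $\kappa<k$ or to one of two fixed instances.
\end{theorem}

\begin{proof}
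Let $\Pi=\free_\prec(\F)$ be as above.

\smallskip
\textit{From $Q$ to \VS{\Pi}.}
Given $(x,\kappa)$, let $w=\bullet^{\kappa+1}x$ and $S=S_{w,1}$.
Obtain $Z$ from $Z_S$ by attaching, to each of the $\kappa+1$ nodes labeled $\bullet$, a new slot that is adjacent to a new live token.
Then $Z$ satisfies (R1)--(R3), and $S^\bullet(Z)=S$.
Every token has a constant coloring, so it is bad by Lemma~\ref{lem:source}(a).
By Lemma~\ref{lem:tokens}, $(\overline{M*Z},\kappa+1)$ is a yes-instance if and only if $S$ has a proper coloring.
This is the case if and only if $(x,\kappa)\in Q$.

\smallskip
\textit{From \VS{\Pi} to $Q$.}
Given $(G,k)$, search for an embedding of $M$ in $\overline G$.
If there is none, then $G\in\Pi$ and we accept.
Otherwise fix one.
By Lemmas~\ref{lem:marker}(b) and~\ref{lem:tokens}, we may reject unless $\overline G=M*Z$ for some $Z$ that satisfies (R1)--(R3).
If $Z$ has no bad token, accept.
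If (i) or (ii) of Lemma~\ref{lem:tokens} fails, reject.
If some live token is not bad, its coloring shows that (iii) holds, and we accept.

In the remaining case every live token is bad, so by (i) there are at most $k$ live tokens.
By (R2), each of them accounts for at most one element labeled $\bullet$ in $S^\bullet(Z)$.
Apply Lemma~\ref{lem:source}(b) to this structure.
It either decides (iii), and hence the instance, or returns a word $w$ with at most $k$ letters $\bullet$ such that (iii) holds if and only if $w\in L$.
If $w=\bullet^{\kappa+1}x$ with $x\in\{0,1\}^*$, then $\kappa<k$ and we output $(x,\kappa)$.
Otherwise we reject.
\end{proof}

For this property some graphs admit no solution at all, but that is not essential.
Add to $\Pi$ all graphs of maximum degree at most one.
Non-membership is then still existential, so $\F$ stays finite.
Reaching maximum degree at most one takes exactly $\sum_v\max\{\deg(v)-1,0\}$ splits, and the reduction to $Q$ can test this first.
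In the instances produced from $Q$, each token has degree at least four in $G$, so this number exceeds~$k$.

\begin{corollary}
Among the problems \VS{\free_\prec(\F)} with $\F$ finite, parameterized by $k$, there is a $\mathsf{W}[t]$-complete problem for every $t\ge1$, and there is a $\mathsf{W[P]}$-complete problem.
There is also one that is fixed-parameter tractable but has no polynomial kernel unless $\NP\subseteq\mathsf{coNP/poly}$.
\end{corollary}

\begin{proof}
The two reductions in Theorem~\ref{thm:param} preserve membership in and hardness for these classes.
They also preserve the existence of polynomial kernels.
Apply the theorem to the weighted satisfiability problems that are complete for $\mathsf{W}[t]$ and $\mathsf{W[P]}$~\cite{FG}, and to \textsc{$k$-Path}~\cite{Cygan}.
\end{proof}

\section{Conclusion}

Vertex splitting with finitely many forbidden subgraphs realizes every nontrivial complexity in \NP.
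With forbidden induced subgraphs, it realizes every nontrivial parameterized complexity in \NP{} as well.
Unless $\PP=\NP$, a counterpart of the theorem of Lewis and Yannakakis must therefore restrict the properties under consideration.

Both of our constructions use disconnected forbidden graphs, and our theorems say nothing about finite families of \emph{connected} graphs.
We consider these the most promising setting for a dichotomy.
Is \VS{\free_\prec(\F)} \NP-hard for every nonempty finite family $\F$ of connected graphs for which $\free_\prec(\F)$ has unbounded degree?
We also leave open whether Theorem~\ref{thm:param} holds for forbidden subgraphs that need not be induced.

\end{document}
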